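\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Qo}{{Q_\omega}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ppsi}{{\boldsymbol\psi}}
\newcommand{\cchi}{{\boldsymbol\chi}}
\newcommand{\ssigma}{{\boldsymbol\sigma}}
\newcommand{\xxi}{{\boldsymbol\xi}}
\newcommand{\uu}{{\boldsymbol u}}
\newcommand{\vv}{{\boldsymbol v}}
\newcommand{\tT}{\mathcal{T}}

\title{Space-time least squares and sharp error estimates for the minimal-norm null control of the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive error estimates for approximations of the null control of minimal $L^2$ norm for the heat equation. Its optimality system is written as a space-time least-squares problem which is coercive without any regularization. Every conforming discretization is therefore quasi-optimal, and the residual bounds the error from above and below. We also show that the control has half a derivative in time, in the sense of Nikolskii. This gives the rate $(\log\beta)^{-1/2}$ for the classical penalty method with parameter $\beta$, the rate $|\log h|^{-1/2}$ for finite elements of fixed degree, and, in one space dimension, the rate $(k|\log h|)^{-1/2}$ for elements of degree $k$. A lower bound shows that all three rates are sharp.

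\bigskip
\noindent{\em Key words}: null controllability, heat equation, least squares, space-time finite elements\\
\noindent{\em AMS Subject Classification}: 93B05, 65M60, 65M15, 49M41
\end{abstract}

\section{Introduction}
We study the computation of the cheapest control that drives the heat equation to rest. Let $\Omega\subset\R^d$ be a bounded Lipschitz domain and $\omega\subset\Omega$ nonempty and open, and set $J:=(0,T)$, $Q:=J\times\Omega$, $\Qo:=J\times\omega$. For $u_0\in L^2(\Omega)$ we seek $f\in L^2(\Qo)$, extended by zero, with
\begin{subequations}\label{eq:nc}
\begin{align}\label{eq:nc:min}
  \|f\|_{L^2(\Qo)}\to\min\qquad\text{subject to}\qquad u(T)=0,
\end{align}
where
\begin{align}\label{eq:nc:heat}
  \partial_tu-\Delta u=f\ \text{ in }Q,\qquad u=0\ \text{ on }J\times\partial\Omega,\qquad u(0)=u_0\ \text{ in }\Omega.
\end{align}
\end{subequations}
Admissible controls exist by the theorems of Lebeau and Robbiano~\cite{LR95} and Fursikov and Imanuvilov~\cite{FI96}; the precise hypothesis is stated in Section~\ref{sec:prelim}. The minimizer is known as the HUM control. Since the work of Carthel, Glowinski and Lions~\cite{CGL94}, see also~\cite{GLH08}, the usual way to approximate it is to drop the constraint and to compute, for large $\beta$, the minimizer $f_\beta$ of
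\begin{align}\label{eq:pen}
  \frac12\|f\|_{L^2(\Qo)}^2+\frac\beta2\|u(T)\|_{L^2(\Omega)}^2 .
\end{align}
It is known that $f_\beta$ converges to the HUM control, cf.~\cite{Boyer13}, but computations show very slow convergence and strong oscillations near $t=T$. The problem is severely ill-posed~\cite{MZ10,BK11}, and the final value of the adjoint state can lie outside all Sobolev spaces of negative order~\cite{MZ11}. For discretized equations, the works~\cite{LT06,BHL11,Boyer13} provide uniformly bounded controls whose final states tend to zero. The logarithmic estimates in~\cite{FZ00} concern the distance of the final state from a target. To our knowledge, neither a rate of convergence towards the solution of~\eqref{eq:nc} nor an a-posteriori bound for the distance from it is available.

One way around these difficulties is to change the control. Fern\'andez-Cara and M\"unch~\cite{FM13} put Carleman weights into the cost and obtain strongly convergent space-time approximations; see~\cite{MS16} for mixed formulations. The limit is then a null control which depends on the weights. The least-squares method of M\"unch and Pedregal~\cite{MP14} does not select the control of minimal norm either. For the wave equation, where smooth data have smooth controls~\cite{EZ10}, error estimates for a space-time method are proved in~\cite{BFMO21}.

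Our starting point is the work of F\"uhrer and Karkulik~\cite{FK22} on parabolic optimal control, which covers~\eqref{eq:pen} for $\omega=\Omega$ and fixed $\beta$. They impose the state equation through the first-order least-squares formulation of~\cite{FK21,GS21}. That formulation is coercive and controls the trace at $t=T$, so final-time terms can be handled on arbitrary discrete spaces. We carry this idea over to the exact constraint $u(T)=0$ and to localized controls. We apply least squares to both equations of the optimality system, as in~\cite[Ch.~11]{BG09} and~\cite{FK23}. An exponential weight of Fursikov--Imanuvilov type is placed on the \emph{residual} of the state equation, where it does not change the solution. The resulting form is coercive in a norm which dominates the $L^2$ norm of the control (Theorem~\ref{thm:wp}). Quasi-optimality and a two-sided error estimator follow for all conforming spaces.

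Convergence rates come from a regularity result for the HUM control (Theorem~\ref{thm:reg}). We obtain
\begin{align*}
  \|f-f_\beta\|_{L^2(\Qo)}\lesssim(\log\beta)^{-1/2},\qquad
  \|f-f_h\|_{L^2(\Qo)}\lesssim|\log h|^{-1/2}
\end{align*}
for the penalty method and, on convex polytopes, for the finite element method. For $d=1$, raising the polynomial degree gives an algebraic rate in the number of unknowns. The last section shows that the rates are attained, in every dimension and for every $T$, when $\omega$ is one half of a cylinder $\Omega$. We do not decide whether they are attained in every geometry.

\section{Variational formulation of the null control problem}
\subsection{Preliminaries}\label{sec:prelim}
We write $(\cdot,\cdot)_D$ and $\|\cdot\|_D$ for the scalar product and norm of $L^2(D)$, and $L^2(V)$, $H^j(V)$ for Bochner spaces over $J$. The characteristic function of $\omega$ is $1_\omega$, and $A=-\Delta$ is the Dirichlet Laplacian in $L^2(\Omega)$, with domain $D(A)$. Throughout, we assume that there are $C_0,\gamma_0>0$ such that
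\begin{align}\label{eq:obs}
  \|e^{-tA}z\|_\Omega\le C_0\,e^{\gamma_0/t}\Bigl(\int_0^t\|e^{-sA}z\|_\omega^2\,ds\Bigr)^{1/2}
  \qquad\text{for all }z\in L^2(\Omega),\ 0<t\le T.
\end{align}
This observability inequality holds for every nonempty open $\omega$ if $\partial\Omega$ is $C^2$, cf.~\cite{FI96,FZ00}. It also holds if $\Omega$ is Lipschitz and locally star-shaped, in particular if $\Omega$ is convex, cf.~\cite{AEWZ14} and~\cite{Miller10}. We fix $\gamma>\gamma_0$ and define
\begin{align*}
  \rho(t):=e^{\gamma/(T-t)},\qquad \rho_\omega:=1\ \text{ on }\Qo,\qquad\rho_\omega:=\rho\ \text{ on }Q\setminus\Qo .
\end{align*}
Constants hidden in $\lesssim$ and $\simeq$ depend only on $\Omega,\omega,T,C_0,\gamma_0,\gamma$ and the shape regularity of meshes.

An \emph{adjoint solution} is a function $\varphi:(-\infty,T)\to L^2(\Omega)$ with $\varphi(s)=e^{-(t-s)A}\varphi(t)$ for all $s<t<T$. It may blow up at $T$. Let $P$ be the space of adjoint solutions with $\|\varphi\|_\Qo<\infty$. Let $P_0\subset P$ consist of the functions $\varphi(t)=e^{-(T-t)A}\varphi(T)$ with $\varphi(T)\in L^2(\Omega)$. For $\varphi\in P$ and $\tau>0$, the translate
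\begin{align*}
  \varphi_\tau:=\varphi(\cdot-\tau)
\end{align*}
belongs to $P_0$.

\begin{lemma}\label{lem:P}
The space $P$ is a Hilbert space with norm $\|\cdot\|_\Qo$, and $P_0$ is dense in it. For $\varphi\in P$,
\begin{align}
  \|\varphi(t)\|_\Omega&\le C_0\,e^{\gamma_0/(T-t)}\|\varphi\|_\Qo\qquad(0\le t<T),\label{eq:growth}\\
  \|\rho_\omega^{-1}\varphi\|_Q+\|\rho^{-1}\nabla\varphi\|_Q&\lesssim\|\varphi\|_\Qo.\label{eq:weighted}
\end{align}
\end{lemma}
\begin{proof}
For~\eqref{eq:growth}, apply~\eqref{eq:obs} to $z=\varphi(t')$ on an interval of length $t'-t$ and let $t'\uparrow T$. By~\eqref{eq:growth}, a Cauchy sequence in $P$ converges locally uniformly on $(-\infty,T)$ to an adjoint solution, which agrees on $\Qo$ with its limit in $L^2(\Qo)$. So $P$ is complete. Continuity of translations gives $\varphi_\tau\to\varphi$ in $P$ as $\tau\to0$, hence density. The first term in~\eqref{eq:weighted} is bounded by means of~\eqref{eq:growth}. For the second, we use $\frac12\frac{d}{dt}\|\varphi\|_\Omega^2=\|\nabla\varphi\|_\Omega^2$. For $t'<T$ this gives
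\begin{align*}
  \int_0^{t'}\frac{\|\nabla\varphi\|_\Omega^2}{\rho^2}\,dt
  \le\frac{\|\varphi(t')\|_\Omega^2}{2\rho(t')^2}+\int_0^{t'}\frac{\gamma\|\varphi\|_\Omega^2}{(T-t)^2\rho^2}\,dt
  \lesssim\|\varphi\|_\Qo^2,
\end{align*}
by~\eqref{eq:growth} and $\gamma>\gamma_0$.
\end{proof}

\subsection{Space-time formulation of the state and adjoint equations}
Consider the spaces
\begin{align*}
  U&:=\{(v,\ppsi)\in L^2(H^1_0(\Omega))\times L^2(Q)^d\mid\partial_tv-\dv\ppsi\in L^2(Q)\},\\
  U^\star&:=\{(w,\cchi)\in L^2(H^1_0(\Omega))\times L^2(Q)^d\mid\partial_tw+\dv\cchi\in L^2(Q)\}
\end{align*}
with their graph norms. The next lemma is taken from~\cite{FK21} and~\cite[Sec.~2]{GS21}. The statement for $U^\star$ follows by reversing time.

\begin{lemma}\label{lem:fosls}
The first components of $U$ and $U^\star$ embed continuously into $H^1(H^{-1}(\Omega))\cap C(\overline J;L^2(\Omega))$. The maps
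\begin{align*}
  (v,\ppsi)\mapsto(\partial_tv-\dv\ppsi,\nabla v-\ppsi,v(0)),\qquad
  (w,\cchi)\mapsto(\partial_tw+\dv\cchi,\nabla w-\cchi,w(T))
\end{align*}
are isomorphisms from $U$ and $U^\star$, respectively, onto $L^2(Q)\times L^2(Q)^d\times L^2(\Omega)$.
\end{lemma}

For $(v,\ppsi)\in U$ and $\varphi\in P_0$, integration by parts gives
\begin{align}\label{eq:ibp}
  (v(T),\varphi(T))_\Omega=(v(0),\varphi(0))_\Omega+(\partial_tv-\dv\ppsi,\varphi)_Q+(\nabla v-\ppsi,\nabla\varphi)_Q.
\end{align}
We need a smaller space for the state and a larger one for the adjoint state. Let $X$ consist of all $(v,\ppsi)\in U$ with $v(T)=0$ and
\begin{align*}
  \|(v,\ppsi)\|_X^2:=\|\rho_\omega(\partial_tv-\dv\ppsi)\|_Q^2+\|\rho(\nabla v-\ppsi)\|_Q^2+\|v(0)\|_\Omega^2<\infty.
\end{align*}
By Lemma~\ref{lem:fosls}, $X$ is a Hilbert space which embeds continuously into $U$. It contains every element of $U$ that vanishes near $t=T$. Let $Y$ consist of all pairs $(w,\cchi)$ which belong to the space $U^\star$ of the cylinder $(0,t')\times\Omega$ for every $t'<T$, and for which
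\begin{align*}
  \|(w,\cchi)\|_Y^2:=\|w\|_\Qo^2+\|\partial_tw+\dv\cchi\|_Q^2+\|\nabla w-\cchi\|_Q^2<\infty .
\end{align*}

\begin{lemma}\label{lem:Y}
Every $(w,\cchi)\in Y$ has a unique decomposition $(w,\cchi)=(w_0,\cchi_0)+(\varphi,\nabla\varphi)$ with $(w_0,\cchi_0)\in U^\star$, $w_0(T)=0$ and $\varphi\in P$. It satisfies
\begin{align}\label{eq:w0}
  \|(w_0,\cchi_0)\|_{U^\star}\simeq\|\partial_tw+\dv\cchi\|_Q+\|\nabla w-\cchi\|_Q .
\end{align}
The space $Y$ is a Hilbert space. If $(w,\cchi)\in U^\star$, then $\varphi\in P_0$ and $\varphi(T)=w(T)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:fosls} there is exactly one $(w_0,\cchi_0)\in U^\star$ with $w_0(T)=0$ which has the same two residuals as $(w,\cchi)$, and~\eqref{eq:w0} holds. The difference has vanishing residuals on each $(0,t')\times\Omega$. It therefore equals $(\varphi,\nabla\varphi)$ for an adjoint solution $\varphi$, and $\|\varphi\|_\Qo\le\|w\|_\Qo+\|w_0\|_\Qo<\infty$. Conversely, every such sum lies in $Y$, with norm equivalent to $\|(w_0,\cchi_0)\|_{U^\star}+\|\varphi\|_\Qo$. This proves completeness. If $(w,\cchi)\in U^\star$, we may take $t'=T$.
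\end{proof}

\subsection{Space-time formulation of the null control problem}
We first recall the classical duality argument. By~\eqref{eq:ibp} and Lemma~\ref{lem:P}, a function $f\in L^2(\Qo)$ gives $u(T)=0$ if and only if $(f,\varphi)_\Qo=-(u_0,\varphi(0))_\Omega$ for all $\varphi\in P$. Define the \emph{adjoint state} $p\in P$ by
\begin{align}\label{eq:hum}
  (p,\varphi)_\Qo=(u_0,\varphi(0))_\Omega\qquad\text{for all }\varphi\in P.
\end{align}
By~\eqref{eq:growth} it exists and satisfies $\|p\|_\Qo\lesssim\|u_0\|_\Omega$. Then $-p|_\Qo$ is a null control, and any other differs from it by a function orthogonal to $P$. Hence the solution of~\eqref{eq:nc} is $f=-p|_\Qo$. From now on, $f$ and $u$ denote this control and its state, both extended by zero for $t>T$.

Set $W:=X\times Y$. For $\vv=(v,\ppsi,w,\cchi)\in W$ let
\begin{align*}
  G\vv:=\bigl(\rho_\omega(\partial_tv-\dv\ppsi+1_\omega w),\ \rho(\nabla v-\ppsi),\ \partial_tw+\dv\cchi,\ \nabla w-\cchi,\ v(0)\bigr),
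\end{align*}
and let $b(\vv,\vv')$ be the $L^2$ scalar product of $G\vv$ and $G\vv'$. Our formulation is to find $\uu\in W$ with
\begin{align}\label{eq:var}
  b(\uu,\vv)=(u_0,v(0))_\Omega\qquad\text{for all }\vv=(v,\ppsi,w,\cchi)\in W.
\end{align}

\begin{theorem}\label{thm:wp}
The form $b$ is symmetric, bounded and coercive on $W$. The unique solution of~\eqref{eq:var} is $\uu=(u,\nabla u,p,\nabla p)$, and $\|\uu\|_W\lesssim\|u_0\|_\Omega$.
\end{theorem}
\begin{proof}
Since $\|\rho_\omega1_\omega w\|_Q=\|w\|_\Qo$, the form is bounded, and coercivity follows once we show $\|w\|_\Qo\lesssim r:=b(\vv,\vv)^{1/2}$. Let $\varphi\in P_0$. As $v(T)=0$, identity~\eqref{eq:ibp} reads
\begin{align*}
  (w,\varphi)_\Qo=(v(0),\varphi(0))_\Omega+(\partial_tv-\dv\ppsi+1_\omega w,\varphi)_Q+(\nabla v-\ppsi,\nabla\varphi)_Q .
\end{align*}
With~\eqref{eq:growth} and~\eqref{eq:weighted} we get $|(w,\varphi)_\Qo|\lesssim r\|\varphi\|_\Qo$. By density, this bound holds for all $\varphi\in P$. We apply it to the function $\varphi=w-w_0$ of Lemma~\ref{lem:Y}. Since $\|w_0\|_\Qo\lesssim r$ by~\eqref{eq:w0},
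\begin{align*}
  \|\varphi\|_\Qo^2=(w,\varphi)_\Qo-(w_0,\varphi)_\Qo\lesssim r\|\varphi\|_\Qo ,
\end{align*}
and so $\|w\|_\Qo\lesssim r$. Finally, $\uu=(u,\nabla u,p,\nabla p)$ belongs to $W$, because $\partial_tu-\Delta u$ vanishes outside $\Qo$. It satisfies $G\uu=(0,0,0,0,u_0)$ and hence~\eqref{eq:var}. Uniqueness and the bound follow from coercivity.
\end{proof}

We turn to regularity. Ervedoza and Zuazua~\cite{EZ10} test the HUM equation with time translates in order to construct smooth controls for reversible systems. Here the adjoint state can be translated in one direction only, and this still yields half a derivative.

\begin{theorem}\label{thm:reg}
For $0<\tau\le T$,
\begin{align}\label{eq:reg}
  \|p-p_\tau\|_\Qo^2+\int_{T-\tau}^T\|p\|_\omega^2\,dt\lesssim\tau\|u_0\|_\Omega^2 .
\end{align}
The zero extension of $f$ to $\R\times\omega$ satisfies
\begin{align}\label{eq:nik}
  \|f(\cdot+\tau)-f\|_{\R\times\omega}\lesssim\tau^{1/2}\|u_0\|_\Omega\qquad\text{for all }\tau>0.
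\end{align}
\end{theorem}
\begin{proof}
We expand
\begin{align*}
  \|p-p_\tau\|_\Qo^2=\|p_\tau\|_\Qo^2-\|p\|_\Qo^2+2(p,p-p_\tau)_\Qo
\end{align*}
and use~\eqref{eq:hum} with $\varphi=p-p_\tau$. This gives the identity
\begin{align*}
  \|p-p_\tau\|_\Qo^2+\int_{T-\tau}^T\|p\|_\omega^2\,dt=\int_{-\tau}^0\|p\|_\omega^2\,dt+2\bigl(u_0,p(0)-p(-\tau)\bigr)_\Omega .
\end{align*}
The right-hand side involves $p$ only far away from $T$. By~\eqref{eq:growth}, $\|p(t)\|_\Omega\le\|p(T/2)\|_\Omega\lesssim\|u_0\|_\Omega$ for $t\le T/2$, and
\begin{align*}
  \|p(0)-p(-\tau)\|_\Omega\le\tau\|Ae^{-TA/2}p(T/2)\|_\Omega\lesssim\tau\|u_0\|_\Omega .
\end{align*}
This proves~\eqref{eq:reg}. For $\tau\le T/2$, the square of the left-hand side of~\eqref{eq:nik} is at most the left-hand side of~\eqref{eq:reg} plus $\int_0^\tau\|p\|_\omega^2\,dt\lesssim\tau\|u_0\|_\Omega^2$. For $\tau>T/2$, use $\|f\|_\Qo\lesssim\|u_0\|_\Omega$.
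\end{proof}

A first consequence is a rate for the penalty method.

\begin{cor}\label{cor:pen}
Let $\beta\ge2$, and let $f_\beta$ be the minimizer of~\eqref{eq:pen}, with state $u_\beta$. Then
\begin{align*}
  \|f-f_\beta\|_\Qo^2+\beta\|u_\beta(T)\|_\Omega^2\lesssim\frac{\|u_0\|_\Omega^2}{\log\beta}.
\end{align*}
\end{cor}
\begin{proof}
The optimality condition for~\eqref{eq:pen} is $f_\beta=-p^\beta|_\Qo$, where $p^\beta\in P_0$ has the final value $p^\beta(T)=\beta u_\beta(T)$. By~\eqref{eq:ibp} and~\eqref{eq:hum},
\begin{align*}
  (p^\beta-p,\varphi)_\Qo+\beta^{-1}(p^\beta(T),\varphi(T))_\Omega=0\qquad\text{for all }\varphi\in P_0 .
\end{align*}
So $p^\beta$ attains the minimum in
\begin{align}\label{eq:K}
  \|f-f_\beta\|_\Qo^2+\beta\|u_\beta(T)\|_\Omega^2=\min_{\varphi\in P_0}\Bigl(\|p-\varphi\|_\Qo^2+\beta^{-1}\|\varphi(T)\|_\Omega^2\Bigr).
\end{align}
Let $\tau:=4\gamma_0/\log\beta$. If $\tau\le T$, we take $\varphi=p_\tau$. Then~\eqref{eq:reg} and~\eqref{eq:growth} bound the minimum by a multiple of $(\tau+\beta^{-1/2})\|u_0\|_\Omega^2$. If $\tau>T$, we take $\varphi=0$.
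\end{proof}

\section{A space-time finite element method}
Given a closed subspace $W_h\subset W$, the discrete problem is to find $\uu_h=(u_h,\ssigma_h,p_h,\xxi_h)\in W_h$ with
\begin{align}\label{eq:disc}
  b(\uu_h,\vv_h)=(u_0,v_h(0))_\Omega\qquad\text{for all }\vv_h=(v_h,\ppsi_h,w_h,\cchi_h)\in W_h .
\end{align}
The discrete control is $f_h:=-p_h|_\Qo$.

\begin{theorem}\label{thm:cea}
Problem~\eqref{eq:disc} has a unique solution, and
\begin{align*}
  \|f-f_h\|_\Qo+\|(u,\nabla u)-(u_h,\ssigma_h)\|_U\lesssim\|\uu-\uu_h\|_W\lesssim\inf_{\vv_h\in W_h}\|\uu-\vv_h\|_W,
\end{align*}
with constants independent of $W_h$.
\end{theorem}
\begin{proof}
The first inequality follows from the definition of the norm of $Y$ and the embedding of $X$ into $U$. The rest follows from Theorem~\ref{thm:wp} and the lemmas of Lax--Milgram and C\'ea.
\end{proof}

\begin{theorem}\label{thm:apost}
For $\vv=(v,\ppsi,w,\cchi)\in W$ define
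\begin{align*}
  \eta(\vv)^2&:=\|\rho_\omega(\partial_tv-\dv\ppsi+1_\omega w)\|_Q^2+\|\rho(\nabla v-\ppsi)\|_Q^2+\|v(0)-u_0\|_\Omega^2\\
  &\qquad+\|\partial_tw+\dv\cchi\|_Q^2+\|\nabla w-\cchi\|_Q^2 .
\end{align*}
Then $\eta(\vv)\simeq\|\uu-\vv\|_W$. In particular, $\eta(\uu_h)$ is a reliable and efficient error estimator, and $\|f-f_h\|_\Qo\lesssim\eta(\uu_h)=\min_{W_h}\eta$.
\end{theorem}
\begin{proof}
Since $G\uu=(0,0,0,0,u_0)$, we have $\eta(\vv)^2=b(\uu-\vv,\uu-\vv)$. Apply Theorem~\ref{thm:wp} and Galerkin orthogonality.
\end{proof}

The method converges on unstructured meshes for all data.

\begin{cor}\label{cor:conv}
Let $\Omega$ be a polytope, and consider shape-regular conforming simplicial meshes of $Q$ with maximal diameter $h\to0$. Let $Y_h$ be the space of continuous piecewise affine pairs whose first component vanishes on $J\times\partial\Omega$. Let $X_h\subset Y_h$ consist of the pairs vanishing on all elements that touch $t=T$, and set $W_h:=X_h\times Y_h$. Then $\|\uu-\uu_h\|_W\to0$ for every $u_0\in L^2(\Omega)$.
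\end{cor}
\begin{proof}
Let $\vv^\tau:=(u(\cdot+\tau),\nabla u(\cdot+\tau),p_\tau,\nabla p_\tau)\in W$. By Theorem~\ref{thm:reg},
\begin{align*}
  \eta(\vv^\tau)^2=\|f(\cdot+\tau)+p_\tau\|_\Qo^2+\|u(\tau)-u_0\|_\Omega^2\to0\qquad\text{as }\tau\to0.
\end{align*}
It therefore suffices to approximate $\vv^\tau$ for fixed $\tau$. By parabolic smoothing and maximal regularity, its scalar components lie in $H^1(L^2(\Omega))\cap L^2(H^1_0(\Omega))$ and its vector components in $L^2(H(\dv;\Omega))$. Functions smooth on $\overline Q$ are dense in both spaces. The first two components of $\vv^\tau$ vanish for $t\ge T-\tau$, so we may choose their smooth approximations to vanish for $t\ge T-\tau/2$. The nodal interpolants of these smooth functions converge in $H^1(Q)$. For small $h$ they belong to $W_h$, and their first two components are supported in $t\le T-\tau/4$. As $\rho$ is bounded there, both approximation steps converge in $W$.
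\end{proof}

\begin{remark}
The weight affects the constants, but not the limit $f$. Theorems~\ref{thm:wp}, \ref{thm:cea}, \ref{thm:apost} and Corollary~\ref{cor:conv} use only~\eqref{eq:weighted} and the fact that $\rho\ge1$ is continuous on $[0,T)$. If no bound for $\gamma_0$ is at hand, they can be applied with $\rho(t)=\exp((T-t)^{-2})$.
\end{remark}

\subsection{Tensor product discretizations}\label{sec:tensor}
Let $\Omega$ be a convex polytope, so that $D(A)=H^2(\Omega)\cap H^1_0(\Omega)$. Let $J_h$ be a uniform partition of $J$ with step $h\le1/2$. Let $\Omega_h$ be a shape-regular conforming simplicial mesh of $\Omega$ with diameters at most $h$, such that $\omega$ is, up to a null set, a union of elements. For $k\ge1$, denote by $\mathcal S^k$ the continuous piecewise polynomials of degree $k$. Denote by $\mathcal{RT}^{k-1}$ the Raviart--Thomas space, which equals $\mathcal S^k$ if $d=1$. We set
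\begin{align}\label{eq:spaces}
\begin{split}
  Y_h&:=\mathcal S^k(J_h)\otimes\Bigl(\bigl(\mathcal S^k(\Omega_h)\cap H^1_0(\Omega)\bigr)\times\mathcal{RT}^{k-1}(\Omega_h)\Bigr),\\
  X_h&:=\{(v,\ppsi)\in Y_h\mid(v,\ppsi)=0\text{ for }t\ge T-h\},\qquad W_h:=X_h\times Y_h .
\end{split}
\end{align}
We treat two cases at once, by means of an approximation order $n$:
\begin{align*}
  \text{(a)}\quad n=1\ \text{ and $d$, $k$ arbitrary},\qquad\qquad\text{(b)}\quad d=1,\ n\ge1\ \text{ and }\ k\ge3n+1 .
\end{align*}
Let $\varepsilon:=h^n/n!$, and let $\Pi_h$ be the $L^2(\Omega)$-orthogonal projection onto piecewise polynomials of degree $n-1$. It commutes with multiplication by $1_\omega$. On an interval of length at most $h$, $j$-fold integration from an endpoint has $L^2$ operator norm at most $h^j/j!$. This fact in case (b), and Poincar\'e's inequality in case (a), give
\begin{align}\label{eq:Pi}
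  \|(1-\Pi_h)z\|_\Omega\lesssim\varepsilon\|A^{n/2}z\|_\Omega\qquad\text{for all }z\in D(A^{n/2}).
\end{align}
We abbreviate $Z:=H^1_0(\Omega)\times H(\dv;\Omega)$. The norm of $H^1(Z)$ dominates those of $U$ and $U^\star$.

\begin{lemma}\label{lem:interp}
In both cases, suppose that $z\in H^{n+1}(D(A))$ satisfies $(1-\Pi_h)(Az\pm\partial_tz)=0$ for one of the two signs. Then there is $\boldsymbol z_h\in Y_h$ with
\begin{align*}
  \|(z,\nabla z)-\boldsymbol z_h\|_{H^1(Z)}\lesssim\varepsilon\max_{0\le j\le n+1}\|A\partial_t^jz\|_Q,
\end{align*}
and $\|\boldsymbol z_h(t)\|_Z\lesssim\|Az(t)\|_\Omega$ at every node $t$ of $J_h$. The constants do not depend on $h$, $k$, $n$.
\end{lemma}
\begin{proof}
We first construct a uniformly bounded linear map $R:D(A)\to Z$, with values in the spatial factor of $Y_h$, such that for almost every $t$
\begin{align}\label{eq:R}
  \|(z,\nabla z)-Rz\|_Z\lesssim\varepsilon\bigl(\|Az\|_\Omega+\|A\partial_t^nz\|_\Omega\bigr).
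\end{align}
In case (a), $Rz$ consists of the piecewise affine Ritz projection of $z$ and the lowest-order Raviart--Thomas interpolant of $\nabla z$. The divergence of the latter is $-\Pi_hAz$. The error is thus bounded by a multiple of $h\|Az\|_\Omega+\|(1-\Pi_h)Az\|_\Omega$. By assumption the last term equals $\|(1-\Pi_h)\partial_tz\|_\Omega$, and~\eqref{eq:Pi} gives~\eqref{eq:R}.

In case (b), let $\Pi_h'$ be the $L^2$ projection onto piecewise polynomials of degree $3n-1$, and let $Rz$ consist of $A^{-1}\Pi_h'Az$ and its derivative. The error is bounded by a multiple of $\|(1-\Pi_h')Az\|_\Omega$. On each element, the assumption gives $\partial_x^2A\partial_t^jz=\pm A\partial_t^{j+1}z$ up to a polynomial of degree at most $n-1$. By iteration, $Az$ is the sum of a polynomial of degree at most $3n-1$ and a $2n$-fold integral of $\pm A\partial_t^nz$. Since $h^{2n}/(2n)!\le\varepsilon$, we obtain~\eqref{eq:R} again.

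The same argument proves~\eqref{eq:R} for $\partial_tz$ in place of $z$. Now define $Iz$ by requiring that $(Iz)(0)=z(0)$ and that $\partial_tIz$ be the $L^2(J)$ projection of $\partial_tz$ onto piecewise polynomials of degree $n-1$. Then $Iz=z$ at the nodes, and $\|z-Iz\|_{H^1(D(A))}\lesssim\varepsilon\|A\partial_t^{n+1}z\|_Q$. The function $\boldsymbol z_h:=RIz$ has the asserted properties.
\end{proof}

\begin{theorem}\label{thm:apriori}
Let $u_0\in H^1_0(\Omega)$, and let $W_h$ be given by~\eqref{eq:spaces}. Then
\begin{align*}
  \|\uu-\uu_h\|_W\lesssim|\log h|^{-1/2}\|\nabla u_0\|_\Omega .
\end{align*}
If $d=1$ and $h\le k^{-2}$, then, with a constant independent of $k$,
\begin{align*}
  \|\uu-\uu_h\|_W\lesssim(k|\log h|)^{-1/2}\|\nabla u_0\|_\Omega .
\end{align*}
\end{theorem}
\begin{proof}
For the second estimate with $k\ge4$ we use case (b) with $n=\lfloor(k-1)/3\rfloor$. Otherwise we use case (a). Thus $n\le h^{-1/2}$. Normalize $\|\nabla u_0\|_\Omega=1$ and put
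\begin{align*}
  \tau:=\frac{16\gamma}{n|\log h|},\qquad\Lambda:=\frac{2(n+2)}\tau,\qquad\delta:=\varepsilon\Lambda^{n+2}.
\end{align*}
By Theorem~\ref{thm:apost} it suffices to find $\vv_h\in W_h$ with $\eta(\vv_h)\lesssim\tau^{1/2}$. If $h$ is bounded away from zero, then so is $\tau$, and $\vv_h=0$ will do. We may therefore assume $h\le h_0$, with $h_0$ independent of $n$ and so small that
\begin{align*}
  h\le\tau\le\min\{1,T/4\},\qquad 6eh/\tau\le h^{1/3}.
\end{align*}
We have $\delta\le(6eh/\tau)^n\Lambda^2$, $\Lambda^2\lesssim(n|\log h|)^4\lesssim h^{-n/12}$, and $e^{2\gamma/\tau}=h^{-n/8}$. Hence
\begin{align}\label{eq:delta}
  \delta\,e^{2\gamma/\tau}\lesssim h^{n/8}\lesssim\tau^{1/2}.
\end{align}
We will also use that $\|A^re^{-sA}\|\le\Lambda^r$ for $0\le r\le n+2$ and $s\ge\tau/2$.

\emph{Step 1: the adjoint state.} For $t\le T$ we have $p_\tau(t)=e^{-(T-t+\tau/2)A}p(T-\tau/2)$. By~\eqref{eq:growth}, $\|A^rp_\tau(t)\|_\Omega\lesssim\Lambda^re^{2\gamma/\tau}$ for $0\le r\le n+2$. Lemma~\ref{lem:interp}, \eqref{eq:Pi} and~\eqref{eq:delta} provide $(w_h,\cchi_h)\in Y_h$ with
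\begin{align}\label{eq:step1}
  \|(p_\tau,\nabla p_\tau)-(w_h,\cchi_h)\|_{H^1(Z)}+\|(1-\Pi_h)p_\tau\|_Q\lesssim\tau^{1/2}.
\end{align}

\emph{Step 2: a regular control.} The function $g:=\Pi_hf$ vanishes outside $\Qo$. By~\eqref{eq:reg} and~\eqref{eq:step1},
\begin{align*}
  \|f-g\|_\Qo\le\|p-p_\tau\|_\Qo+\|(1-\Pi_h)p_\tau\|_Q\lesssim\tau^{1/2}.
\end{align*}
Let $y$ solve $\partial_ty+Ay=g$ on $(0,\infty)$ with $y(0)=u_0$. By maximal regularity, $\partial_ty$ and $Ay$ have norms $\lesssim1$ in $L^2((0,\infty)\times\Omega)$. For $t\ge T+\tau$ we have $u(t)=0$, and so
\begin{align*}
  y(t)=-\int_0^Te^{-(t-s)A}(1-\Pi_h)f(s)\,ds,\qquad\|Ay(t)\|_\Omega\lesssim\delta .
\end{align*}
The bound holds because the adjoint $(1-\Pi_h)Ae^{-(t-s)A}$ has norm $\lesssim\varepsilon\Lambda^{1+n/2}$ by~\eqref{eq:Pi}.

Let $m$ be the convolution of $n+2$ uniform probability densities on intervals of length $\tau/(n+2)$, translated to have support $[5\tau,6\tau]$. Then $\|m^{(j)}\|_{L^1}\le\Lambda^j$ for $j\le n+1$. Define
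\begin{align*}
  \widetilde y(t):=\int m(s)\,y(t+s)\,ds,\qquad\widetilde g(t):=\int m(s)\,g(t+s)\,ds .
\end{align*}
Then $\partial_t\widetilde y+A\widetilde y=\widetilde g=\Pi_h\widetilde g$, and $\|A\partial_t^j\widetilde y\|_Q\lesssim\Lambda^j$ for $j\le n+1$. For $t\ge T-4\tau$ we have $\widetilde g(t)=0$ and $\|A\widetilde y(t)\|_\Omega\lesssim\delta$. The bounds for $f-g$ and $\partial_ty$, together with~\eqref{eq:nik}, give
\begin{align}\label{eq:step2}
  \|\widetilde g-f\|_\Qo+\|\widetilde y(0)-u_0\|_\Omega\lesssim\tau^{1/2}.
\end{align}

\emph{Step 3: the state.} Choose nodes $t_1\in[T-4\tau,T-3\tau]$ and $t_2\in[T-2\tau,T-\tau]$. On $[0,t_1]$, let $(v_h,\ppsi_h)$ be the approximation of $(\widetilde y,\nabla\widetilde y)$ from Lemma~\ref{lem:interp}. Its error in $H^1(Z)$ and the $Z$-norm of its value at $t_1$ are both $\lesssim\delta$. Continue it affinely in time to the value zero at $t_2$, and by zero afterwards. Then $(v_h,\ppsi_h)\in X_h$, and
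\begin{align*}
  \|\partial_tv_h-\dv\ppsi_h-\widetilde g\|_Q+\|\nabla v_h-\ppsi_h\|_Q+\|v_h(0)-\widetilde y(0)\|_\Omega\lesssim\tau^{-1/2}\delta .
\end{align*}
The first two functions on the left vanish for $t\ge T-\tau$, and $\rho\le e^{\gamma/\tau}$ for $t\le T-\tau$. Moreover, $\widetilde g+1_\omega w_h$ vanishes outside $\Qo$, and $\rho_\omega=1$ on $\Qo$. For $\vv_h:=(v_h,\ppsi_h,w_h,\cchi_h)$ we conclude
\begin{align*}
  \eta(\vv_h)\lesssim\frac{\delta e^{\gamma/\tau}}{\tau^{1/2}}+\|\widetilde g+w_h\|_\Qo+\|\widetilde y(0)-u_0\|_\Omega+\|(p_\tau,\nabla p_\tau)-(w_h,\cchi_h)\|_{H^1(Z)} .
\end{align*}
On $\Qo$ we have $\widetilde g+w_h=(\widetilde g-f)+(p_\tau-p)+(w_h-p_\tau)$. Every term is therefore $\lesssim\tau^{1/2}$, by~\eqref{eq:reg} and~\eqref{eq:delta}--\eqref{eq:step2}.
\end{proof}

For $d=1$, quasi-uniform meshes with $h\simeq k^{-2}$ and $h\le k^{-2}$ give $\dim W_h\simeq k^6$. Theorem~\ref{thm:apriori} then yields the algebraic rate $\|f-f_h\|_\Qo\lesssim(\dim W_h)^{-1/12}\|\nabla u_0\|_\Omega$. We have not optimized this exponent. Like all our estimates, it refers to exact arithmetic.

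\section{Sharpness of the rates}
In this section, $T>0$ is arbitrary and
\begin{align}\label{eq:geom}
  \Omega=(-1,1)\times\Omega',\qquad\omega=(0,1)\times\Omega',
\end{align}
where $\Omega'\subset\R^{d-1}$ is a bounded convex polytope, omitted if $d=1$. We show that, for a suitable $u_0$, the translates $p_\tau$ are approximations of optimal order to $p$ from $P_0$, given the size of their final values. The tools are Blaschke products and families biorthogonal to real exponentials, as in the moment method of Fattorini and Russell~\cite{FR71}.

\subsection{Reduction to a scalar problem}
We equip $P$ with the scalar product
\begin{align}\label{eq:inf}
  \langle\varphi,\varphi'\rangle:=\int_{-\infty}^T(\varphi,\varphi')_\omega\,dt=(\varphi,\varphi')_\Qo+(S\varphi(0),\varphi'(0))_\Omega,
  \qquad S:=\int_0^\infty e^{-sA}1_\omega e^{-sA}\,ds .
\end{align}
The operator $S$ is bounded from $L^2(\Omega)$ to $H^1_0(\Omega)$, since $\|A^{1/2}e^{-sA}\|\le s^{-1/2}$ and the semigroup decays exponentially. By~\eqref{eq:growth}, the new norm is equivalent to $\|\cdot\|_\Qo$.

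Let $\kappa$ be the first Dirichlet eigenvalue of $\Omega'$ and $e'$ a normalized eigenfunction, with $\kappa=0$ and $e'=1$ if $d=1$. Among the product eigenfunctions of $A$ are
\begin{align*}
  e_n^+&:=\sqrt2\cos\bigl((n-\tfrac12)\pi x_1\bigr)e',&&\text{with eigenvalue }\mu_n:=\kappa+(n-\tfrac12)^2\pi^2,\\
  e_m^-&:=\sqrt2\sin(m\pi x_1)e',&&\text{with eigenvalue }\nu_m:=\kappa+m^2\pi^2,
\end{align*}
for $n,m\ge1$. Each of the two families is an orthonormal basis of $L^2(0,1)\otimes e'\subset L^2(\omega)$, and the remaining product eigenfunctions are orthogonal to this space. Two integrations by parts give $(e_n^+,e_m^-)_\omega=2m\pi/(\nu_m-\mu_n)$.

A product eigenfunction $z$ with eigenvalue $\lambda$ defines the \emph{mode} $e^{-\lambda(T-t)}z$. Finite sums of modes are dense in $P$ by Lemma~\ref{lem:P}. Let $\varphi_n$ be the mode of $e_n^+$. Its coefficient in $\varphi\in P$ is the bounded functional
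\begin{align*}
  a_n(\varphi):=\tfrac12e^{\mu_nT}(e_n^+,\varphi(0))_\Omega .
\end{align*}
Let $E$ be the $\langle\cdot,\cdot\rangle$-orthogonal projection whose kernel is the closed span of all modes other than $\varphi_1,\varphi_2,\dots$. Then $a_n(E\varphi)=a_n(\varphi)$. The modes of the $e_m^-$ are mutually orthogonal, with squared norms $1/(2\nu_m)$. Hence
\begin{align}\label{eq:gram}
\begin{split}
  \langle E\varphi_n,\varphi_l\rangle&=\sum_m(e_n^+,e_m^-)_\omega(e_l^+,e_m^-)_\omega\Bigl(\frac1{\mu_n+\mu_l}-\frac{2\nu_m}{(\nu_m+\mu_n)(\nu_m+\mu_l)}\Bigr)\\
  &=\frac1{\mu_n+\mu_l}\sum_m\frac{4m^2\pi^2}{(\nu_m+\mu_n)(\nu_m+\mu_l)} .
\end{split}
\end{align}
This suggests introducing the $\ell^2$-valued function
\begin{align*}
  \vartheta(z):=2^{-1/4}(1+z)^{1/4}\Bigl(\frac{2m\pi}{z+\nu_m}\Bigr)_{m\ge1},
\end{align*}
which is analytic off $(-\infty,-1]$. A dot denotes the bilinear product in $\ell^2$.

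\begin{lemma}\label{lem:theta}
The function $\vartheta$ is bounded on $|\arg z|\le3\pi/4$. Moreover, $|\vartheta(z)\cdot\vartheta(z)|\gtrsim1$ for $\operatorname{Re}z\ge0$, and $\xi\mapsto|\vartheta(i\xi)|^2-1$ belongs to $L^2(\R)$.
\end{lemma}
\begin{proof}
In the sector, $|z+\nu_m|\gtrsim|z|+m^2$, and $\sum_mm^2(|z|+m^2)^{-2}\lesssim(1+|z|)^{-1/2}$. This proves boundedness. The partial fraction expansion
\begin{align*}
  M(z):=\sqrt{z+\kappa}\,\coth\sqrt{z+\kappa}=1+\sum_m\frac{2(z+\kappa)}{z+\nu_m}
\end{align*}
shows that
\begin{align*}
  \vartheta(z)\cdot\vartheta(z')=\sqrt2\,(1+z)^{1/4}(1+z')^{1/4}\,\frac{M(z)-M(z')}{z-z'} .
\end{align*}
As $z\to\infty$ in $\operatorname{Re}z\ge0$, the function $M(z)-\sqrt{z+\kappa}$ and its derivative decay faster than any power. Taking $z=i\xi$ and $z'=-i\xi$ gives $|\vartheta(i\xi)|^2=1+O(1/|\xi|)$. Letting $z'\to z$ shows that $\vartheta\cdot\vartheta$ tends to $2^{-1/2}$ at infinity. Finally, $\vartheta\cdot\vartheta$ has no zero in $\operatorname{Re}z\ge0$, because the numbers $(z+\nu_m)^{-2}$ are either all positive or all have nonzero imaginary parts of the same sign.
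\end{proof}

Let $\mathcal H\subset L^2(i\R,d\xi/2\pi)$ be the Hardy space of the right half-plane. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of this $L^2$ space, $\Pi_+$ for the orthogonal projection onto $\mathcal H$, and $\Pi_-:=1-\Pi_+$. The same notation is used for $\ell^2$-valued functions. The functions $k_n(z):=1/(z+\mu_n)$ satisfy $(g,k_n)=g(\mu_n)$ for $g\in\mathcal H$. For $g\in\mathcal H$ and finite sums of modes $\varphi$, define
\begin{align*}
  \tT g:=\Pi_+(\overline\vartheta g),\qquad\Gamma\varphi:=\sum_n\alpha_na_n(\varphi)k_n,\qquad\alpha_n:=2^{1/4}(1+\mu_n)^{-1/4}.
\end{align*}

\begin{lemma}\label{lem:Gamma}
The map $\Gamma$ extends to a bounded operator $P\to\mathcal H$, and $\langle E\varphi,\varphi'\rangle=(\tT\Gamma\varphi,\tT\Gamma\varphi')$ for all $\varphi,\varphi'\in P$.
\end{lemma}
\begin{proof}
The operator $\tT$ is the adjoint of the bounded multiplication $F\mapsto\vartheta\cdot F$ from the $\ell^2$-valued Hardy space to $\mathcal H$. Since $\vartheta(\mu_n)$ is real, $\tT k_n=\vartheta(\mu_n)k_n$. For finite sums of modes, the asserted identity is therefore~\eqref{eq:gram}. By Lemma~\ref{lem:theta}, the multiplication has the bounded right inverse $g\mapsto g\,\vartheta/(\vartheta\cdot\vartheta)$, so $\|g\|\lesssim\|\tT g\|$. It follows that $\|\Gamma\varphi\|^2\lesssim\langle E\varphi,\varphi\rangle\lesssim\|\varphi\|_\Qo^2$, and density completes the proof.
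\end{proof}

\subsection{A family of test functions}
For $N\ge1$ set
\begin{align*}
  g_N(z):=\frac Nz\,B_N(z)\bigl(r_{2N}(z)-r_{3N}(z)\bigr),\quad
  B_N(z):=\prod_{n=1}^N\frac{\mu_n-z}{\mu_n+z},\quad r_L(z):=\prod_{n=N+1}^L\frac{\mu_n}{\mu_n+z}.
\end{align*}
This real rational function is regular at $0$, is $O(|z|^{-2})$ at infinity, and has only simple poles, which lie among $-\mu_1,\dots,-\mu_{3N}$. Hence $g_N=\Gamma\zeta_N$ for a finite sum of modes $\zeta_N$, and $\alpha_ja_j(\zeta_N)$ is the residue of $g_N$ at $-\mu_j$.

\begin{lemma}\label{lem:gN}
Uniformly in $N$, we have $\|g_N\|\lesssim N^{1/2}$ and
\begin{align}
  |(g_N,\Gamma\varphi)|&\lesssim(4/5)^N\|\varphi(T)\|_\Omega&&\text{for all }\varphi\in P_0,\label{eq:small}\\
  |(g_N,\Gamma\varphi)-\langle E\zeta_N,\varphi\rangle|&\lesssim\|\varphi\|_\Qo&&\text{for all }\varphi\in P.\label{eq:close}
\end{align}
\end{lemma}
\begin{proof}
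For $\operatorname{Re}z\ge0$, all factors of $B_N$ and $r_L$ have modulus at most one, and
\begin{align*}
  |r_{2N}(z)-r_{3N}(z)|\le|z|\sum_{2N<n\le3N}\mu_n^{-1}\lesssim|z|/N .
\end{align*}
Thus
\begin{align}\label{eq:gbound}
  |g_N(z)|\lesssim|B_N(z)|\min\{1,N/|z|\}\qquad(\operatorname{Re}z\ge0),
\end{align}
which gives the bound for $\|g_N\|$.

We have $g_N(\mu_n)=0$ for $n\le N$. For $n>N$ we have $\mu_{2N}\le4\mu_n$, so $0\le r_{3N}(\mu_n)\le r_{2N}(\mu_n)\le(4/5)^N$ and $|g_N(\mu_n)|\le(4/5)^NN/\mu_n$. For $\varphi\in P_0$,
\begin{align*}
  (g_N,\Gamma\varphi)=\sum_{n>N}\alpha_na_n(\varphi)g_N(\mu_n),\qquad\sum_na_n(\varphi)^2\le\|\varphi(T)\|_\Omega^2,
\end{align*}
and~\eqref{eq:small} follows from the Cauchy--Schwarz inequality.

For~\eqref{eq:close}, Lemma~\ref{lem:Gamma} gives
\begin{align*}
  \langle E\zeta_N,\varphi\rangle-(g_N,\Gamma\varphi)=\bigl((|\vartheta|^2-1)g_N,\Gamma\varphi\bigr)-\bigl(\Pi_-(\overline\vartheta g_N),\overline\vartheta\,\Gamma\varphi\bigr).
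\end{align*}
The first term on the right has modulus $\lesssim\|\varphi\|_\Qo$, by~\eqref{eq:gbound} and Lemmas~\ref{lem:theta} and~\ref{lem:Gamma}. It remains to show $\|\Pi_-(\overline\vartheta g_N)\|\lesssim1$. On the imaginary axis, $\overline{\vartheta(z)}=\vartheta(-z)$. By the Paley--Wiener and Plancherel theorems, the norm in question is the $L^2(0,\infty;\ell^2)$ norm of
\begin{align*}
  F(s):=\frac1{2\pi i}\int_{i\R}\vartheta(-z)g_N(z)e^{-sz}\,dz .
\end{align*}
For $\pi/4\le|\arg z|\le\pi/2$ the integrand is analytic and $O(|z|^{-2})$, and $\vartheta(-z)$ is bounded. Moving the contour to the rays $\arg z=\pm\pi/4$ yields
\begin{align*}
  |F(s)|\lesssim\int_0^\infty|g_N(re^{i\pi/4})|\,e^{-sr/\sqrt2}\,dr .
\end{align*}
The Laplace transform is bounded on $L^2(0,\infty)$, so it suffices to bound $g_N$ in $L^2$ of the ray. Let $z=re^{i\pi/4}$. If $r/4\le\mu_n\le r$, then $|\mu_n-z|/|\mu_n+z|$ is at most an absolute constant smaller than one. For $r\le\mu_N$, the product $B_N$ has at least $c\sqrt r-C$ such factors, where $c,C>0$ depend only on $\kappa$. Hence, for some $c'>0$, \eqref{eq:gbound} gives
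\begin{align*}
  \int_0^\infty|g_N(re^{i\pi/4})|^2\,dr\lesssim\int_0^{\mu_N}e^{-c'\sqrt r}\,dr+\int_{\mu_N}^\infty\frac{N^2}{r^2}\,dr\lesssim1 .
\end{align*}
This proves~\eqref{eq:close}.
\end{proof}

\subsection{Lower bounds}
\begin{theorem}\label{thm:lower}
In the geometry~\eqref{eq:geom} there are $u_0\in H^1_0(\Omega)$ and $c>0$ such that the adjoint state $p$ satisfies
\begin{align*}
  \|p-\varphi\|_\Qo^2\ge\frac c{\log(2+\|\varphi(T)\|_\Omega)}\qquad\text{for all }\varphi\in P_0 .
\end{align*}
\end{theorem}
\begin{proof}
For $j\ge1$, define $p^j\in P$ by $\langle p^j,\varphi\rangle=\alpha_ja_j(\varphi)$ for all $\varphi\in P$. By~\eqref{eq:inf} and~\eqref{eq:hum}, $p^j$ is the adjoint state for the initial value
\begin{align*}
  \tfrac12\alpha_je^{\mu_jT}e_j^+-Sp^j(0)\in H^1_0(\Omega).
\end{align*}
We show that this initial value has the asserted property if $j$ is large.

Since $\sum_n\mu_n^{-1}<\infty$, the number $D_j:=\prod_{n\ne j}(\mu_n+\mu_j)/|\mu_n-\mu_j|\ge1$ is finite. For the same reason, the function $k_j(z)\prod_{n\ne j}(\mu_n-z)/(\mu_n+z)$ belongs to $\mathcal H$, with norm at most $(2\mu_j)^{-1/2}$. It vanishes at $\mu_n$ for $n\ne j$ and has modulus $1/(2\mu_jD_j)$ at $\mu_j$. Its scalar product with $\Gamma\varphi$ therefore gives $|\alpha_ja_j(\varphi)|\le(2\mu_j)^{1/2}D_j\|\Gamma\varphi\|$. By Lemma~\ref{lem:Gamma},
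\begin{align}\label{eq:pj}
  \|p^j\|_\Qo\lesssim\mu_j^{1/2}D_j .
\end{align}

Next, $\langle E\zeta_N,p^j\rangle=\alpha_ja_j(\zeta_N)$ is the residue of $g_N$ at $-\mu_j$. For $N\ge j$ its modulus is
\begin{align*}
  2\mu_j\cdot\prod_{n\le N,\ n\ne j}\frac{\mu_n+\mu_j}{|\mu_n-\mu_j|}\cdot\frac{N\bigl(r_{3N}(-\mu_j)-r_{2N}(-\mu_j)\bigr)}{\mu_j}.
\end{align*}
The product is at least $D_j/2$ for $N\ge N_0(j)$. Since $\mu_n/(\mu_n-\mu_j)\ge1+\mu_j/\mu_n$ for $n>N$, the last factor is at least $N\sum_{2N<n\le3N}\mu_n^{-1}\ge1/(\kappa+9\pi^2)$. With~\eqref{eq:close} and~\eqref{eq:pj} we arrive at
\begin{align*}
  |(g_N,\Gamma p^j)|\ge D_j\Bigl(\frac{\mu_j}{\kappa+9\pi^2}-C\mu_j^{1/2}\Bigr)\qquad\text{for }N\ge N_0(j),
\end{align*}
where $C$ is independent of $j$ and $N$. Fix $j$ so large that the right-hand side is at least one, and set $p:=p^j$. For $\varphi\in P_0$ and $N\ge N_0(j)$, Lemmas~\ref{lem:Gamma} and~\ref{lem:gN} give
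\begin{align*}
  1\le|(g_N,\Gamma(p-\varphi))|+|(g_N,\Gamma\varphi)|\le C'N^{1/2}\|p-\varphi\|_\Qo+C'(4/5)^N\|\varphi(T)\|_\Omega .
\end{align*}
Choose the smallest $N\ge N_0(j)$ for which the last term is at most $1/2$. Then $N\lesssim\log(2+\|\varphi(T)\|_\Omega)$, and the assertion follows.
\end{proof}

\begin{cor}\label{cor:sharp}
Let $\Omega$, $\omega$ and $u_0$ be as in Theorem~\ref{thm:lower}. Then
\begin{align*}
  \|f-f_\beta\|_\Qo\simeq(\log\beta)^{-1/2}\qquad\text{for all }\beta\ge2 .
\end{align*}
For the spaces~\eqref{eq:spaces}, uniformly in $h$ and $k$,
\begin{align*}
  \inf_{\vv_h\in W_h}\|\uu-\vv_h\|_W\gtrsim\bigl(k\log(k/h)\bigr)^{-1/2}.
\end{align*}
In particular, the first estimate of Theorem~\ref{thm:apriori} is sharp for every fixed $k$, and the second is sharp throughout the range $h\le k^{-2}$.
\end{cor}
\begin{proof}
Taking $\varphi=0$ in~\eqref{eq:K} gives $\|p^\beta(T)\|_\Omega\le\beta^{1/2}\|p\|_\Qo$. The first claim thus follows from Theorem~\ref{thm:lower} and Corollary~\ref{cor:pen}.

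Let $\vv_h=(v,\ppsi,w,\cchi)\in W_h$ and $\epsilon:=\|\uu-\vv_h\|_W$. We may assume $\epsilon\le1$. By Lemma~\ref{lem:Y}, there is $\varphi\in P_0$ with $\varphi(T)=w(T)$ and $\|p-\varphi\|_\Qo\lesssim\epsilon$. The residual
\begin{align*}
  r:=Aw-\partial_tw=-(\partial_tw+\dv\cchi)-\dv(\nabla w-\cchi)
\end{align*}
satisfies $\|r\|_{L^2(H^{-1}(\Omega))}\lesssim\epsilon$. On $(T-h,T)$, both $w$ and $r$ are polynomials of degree at most $k$ in time, so that
\begin{align*}
  w=\sum_{l=0}^kA^{-l-1}\partial_t^lr .
\end{align*}
For such polynomials, differentiation has $L^2$ operator norm $\lesssim k^2/h$, and evaluation at $T$ has norm at most $(k+1)h^{-1/2}$. Hence $\|w(T)\|_\Omega\le(Ck^2/h)^{k+1}$, with $C$ independent of $h$ and $k$. Theorem~\ref{thm:lower} now gives $\epsilon^2\gtrsim1/(k\log(k/h))$.
\end{proof}

The finite element lower bound concerns the full error in $W$, which is the quantity measured by $\eta$. The lower bound for the penalty method concerns the control itself. In this example, an error $\epsilon$ in the control requires $\beta\ge\exp(c\epsilon^{-2})$, however accurately~\eqref{eq:pen} is solved.

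\end{document}
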